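# A leave-one-out proof of the Fill–Nakama limit theorem for QuickSelect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fill and Nakama proved that the cost of QuickSelect on $n$ random keys, divided by $n$, converges in $L^p$ when comparing keys $u$ and $t$ costs at most $c|u-t|^{-\epsilon}$ with $\epsilon<1/p$. We give a short, self-contained proof under a weaker hypothesis. It rests on one deterministic observation: as long as a key survives, the algorithm chooses the same pivots as a run from which that key has been deleted. Hölder's inequality then reduces the required cost estimate to the classical fact that each round discards at least a quarter of the keys on average.

## 1. The theorem

Let the keys $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Fix $\alpha\in[0,1]$ and integers $1\le m_n\le n$ with $m_n/n\to\alpha$. After discarding a null set, the keys are distinct, dense in $(0,1)$, and different from $\alpha$.

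Comparing a key $u$ with a pivot $t$ costs $\beta(u,t)$, where $\beta\ge0$ is measurable. The choice $\beta\equiv1$ counts key comparisons. To count symbol comparisons, one regards $u$ and $t$ as order-preserving encodings of words, and $\beta(u,t)$ is the first position at which the words differ [4, 8].

**The algorithm.** QuickSelect [6] with target $m$ starts from the list $A_1=\{U_1,\dots,U_n\}$. In round $k$, the *pivot* is the earliest key of $A_k$, that is, the one with the smallest index. Every other key of $A_k$ is compared with it. If the pivot has rank $r$ in the whole input, then

$$
A_{k+1}=\begin{cases}
\text{the keys of }A_k\text{ below the pivot}, & m<r,\\
\text{the keys of }A_k\text{ above the pivot}, & m>r,\\
\varnothing, & m=r.
\end{cases}
$$

An empty list stays empty and costs nothing. This rule makes sense for any finite sequence of distinct keys and any real target $m$.

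For the input $U_1,\dots,U_n$ and the target $m_n$, let $S_{n,k}$ be the cost of round $k$. The total cost is $S_n=\sum_{k\ge1}S_{n,k}$.

**The limit.** Put $J_1=(0,1)$. Let $\tau_k$ be the first index with $U_{\tau_k}\in J_k$, and put $P_k=U_{\tau_k}$. Let $J_{k+1}$ be $J_k\cap(0,P_k)$ if $\alpha<P_k$, and $J_k\cap(P_k,1)$ if $\alpha>P_k$. Define

$$
I_k=\int_{J_k}\beta(u,P_k)\,du,\qquad S=\sum_{k\ge1}I_k .
$$

Our $S_n$ and $S$ are exactly the random variables $S_n^{\mathrm Q}$ and $S$ of [4], on the same probability space.

**Theorem.** *Let $1\le p<q<\infty$, and suppose that*

$$
B:=\sup_{0<t<1}\Big(\int_0^1\beta(u,t)^q\,du\Big)^{1/q}<\infty. \tag{1}
$$

*Then $S\in L^p$, and $S_n/n\to S$ in $L^p$.*

A symmetric cost is called *$\epsilon$-tame* if $\beta(u,t)\le c|u-t|^{-\epsilon}$ for some constant $c$ and all $u\ne t$.

**Corollary** (Fill and Nakama [4, Theorem 4.1]). *If $1\le p<\infty$ and $\beta$ is $\epsilon$-tame with $0<\epsilon<1/p$, then $S_n/n\to S$ in $L^p$.*

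Indeed, for any $q$ with $p<q<1/\epsilon$, tameness gives $B^q\le 2c^q/(1-q\epsilon)$.

## 2. Previous work and what is new

Grübel and Rösler [5] found the limit law for key comparisons. Vallée, Clément, Fill and Flajolet [8] found the asymptotic mean number of symbol comparisons. The Corollary is the main theorem of Fill and Nakama [4].

Fill and Matterer [2] later gave a second route to such limits, through a convergence theorem for tree-indexed processes in a Banach space. Their theorem also handles the worst-case rank. Fluctuations about the limit are studied in [3, 7]. Ischebeck and Neininger [7] work with a uniform tail bound on $\beta$ that is close to (1); their functional limit theorem for such costs assumes $\epsilon<1/4$.

The simplest earlier proof of the full Corollary that we know is the original one. We keep its outer plan: find the limit of each round, then bound the rounds uniformly in $n$. The difficulty lies in the bound. The choice of the $k$th pivot depends on ranks, and hence on the very keys that are compared with it.

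In [4] the bound is built from the following ingredients:

- moment estimates for the lengths of two families of random intervals (Lemmas 3.5 and 4.3 there);
- estimates for integrals of $\beta$ over those intervals (Lemmas 3.6 and 3.7);
- two successive conditionings on the state of the algorithm;
- a binomial moment bound.

**The new step is Lemma 1 below**, which removes the dependence deterministically. With it, all four ingredients are replaced by a first-moment bound on the list size and one application of Hölder's inequality. No interval length is estimated and the location of the singularities of $\beta$ plays no role. This is why (1) suffices in place of tameness.

The other two lemmas are known. Lemma 2 is the classical three-quarters estimate (compare Devroye [1]), and Lemma 3 is the first step of the proof in [4]. We prove both, so no result about QuickSelect is assumed.

## 3. The proof

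In the first two lemmas, fix integers $1\le m\le n$, and let $A_k$ be the lists for the input $U_1,\dots,U_n$ and the target $m$.

**Lemma 1 (leave one out).** *Fix $j\le n$. Delete $U_j$ from the input and run the algorithm with target $m-\frac12$, obtaining lists $A_k'$. If $U_j\in A_k$, then $A_k'=A_k\setminus\{U_j\}$. In particular, if $U_j$ is a non-pivot member of $A_k$, the two runs have the same $k$th pivot.*

*Proof.* We use induction on $k$; the case $k=1$ is clear. Suppose $U_j\in A_{k+1}$. Then $U_j$ is a non-pivot member of $A_k$, so $A'_k=A_k\setminus\{U_j\}$ and both runs have the same $k$th pivot $t$. Let $r'$ be the rank of $t$ in the input without $U_j$. The original run keeps the side of $t$ that contains $U_j$.

- If $U_j<t$, this means $m<r'+1$, so $m-\frac12<r'$.
- If $U_j>t$, this means $m>r'$, so $m-\frac12>r'$.

In both cases the second run keeps the same side. ∎

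**Lemma 2.** $\mathbb E|A_k|\le(3/4)^{k-1}n$.

*Proof.* Identify the keys with their ranks, which arrive in uniformly random order. Condition on $A_k=A$, where $|A|=N\ge1$. All earlier pivots arrive before all members of $A$, so permuting the members of $A$ among their input positions leaves $A_1,\dots,A_k$ unchanged. Hence the $k$th pivot is uniform on $A$.

If the pivot is the $i$th smallest member of $A$, then $|A_{k+1}|\le\max(i-1,N-i)$. Therefore

$$
\mathbb E\big[\,|A_{k+1}|\;\big|\;A_k=A\big]
\le\frac1N\sum_{i=1}^N\max(i-1,N-i)
\le\frac1N\int_0^N\max(x,N-x)\,dx=\frac{3N}4 .
$$

Take expectations and iterate. ∎

**Lemma 3.** *Under (1), $S_{n,k}/n\to I_k$ almost surely for each $k$.*

*Proof.* We first show that almost surely, for each $k$, the run with target $m_n$ has $A_k=\{U_1,\dots,U_n\}\cap J_k$ for all large $n$. This is clear for $k=1$. If it holds for $k$, then the $k$th pivot is $P_k$ for all large $n$. Its rank $r_n$ satisfies $r_n/n\to P_k$ by the Glivenko–Cantelli theorem. Since $m_n/n\to\alpha\ne P_k$, the difference $r_n-m_n$ eventually has the sign of $P_k-\alpha$. This gives the claim for $k+1$.

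Thus, for all large $n$,

$$
S_{n,k}=\sum_{\tau_k<j\le n}\mathbf 1\{U_j\in J_k\}\,\beta(U_j,P_k).
$$

The event $\{\tau_k=i\}$ is determined by $U_1,\dots,U_i$, and on this event so are $J_k$ and $P_k$. Given these $i$ keys, the summands are therefore i.i.d. with mean $I_k\le B$. Apply the strong law of large numbers on each such event. ∎

**Proof of the Theorem.** Fix $n$ and $k$. For $j\le n$, let $T_j$ be the $k$th pivot of the run in Lemma 1 that omits $U_j$, with $m=m_n$. If that run has no $k$th pivot, put $T_j=\frac12$. By Lemma 1,

$$
\frac{S_{n,k}}n\le\frac1n\sum_{j=1}^n\beta(U_j,T_j)\,\mathbf 1\{U_j\in A_k\}.
$$

Since $T_j$ is a function of the other keys, it is independent of $U_j$. So (1) gives $\mathbb E\,\beta(U_j,T_j)^q\le B^q$.

Fix $s$ with $p<s<q$. Apply Jensen's inequality to the average over $j$, and then Hölder's inequality to the expectation $\frac1n\sum_j\mathbb E$:

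$$
\mathbb E\Big(\frac{S_{n,k}}n\Big)^s
\le\frac1n\sum_{j=1}^n\mathbb E\big[\beta(U_j,T_j)^s\,\mathbf 1\{U_j\in A_k\}\big]
\le B^s\Big(\frac{\mathbb E|A_k|}{n}\Big)^{1-s/q}.
$$

By Lemma 2, for all $n$ and $k$,

$$
\|S_{n,k}/n\|_s\le B\theta^{k-1},\qquad\text{where }\theta=(3/4)^{1/s-1/q}<1. \tag{2}
$$

By Lemma 3 and Fatou's lemma, $\|I_k\|_s\le B\theta^{k-1}$ too. In particular $S\in L^s\subset L^p$.

For fixed $k$, the difference $S_{n,k}/n-I_k$ tends to $0$ almost surely and is bounded in $L^s$. Since $s>p$, it tends to $0$ in $L^p$ by uniform integrability. Its $L^p$ norm is at most $2B\theta^{k-1}$, so dominated convergence for series gives

$$
\Big\|\frac{S_n}n-S\Big\|_p\le\sum_{k\ge1}\Big\|\frac{S_{n,k}}n-I_k\Big\|_p\longrightarrow0. \qquad ∎
$$

## 4. Remarks

These remarks are not used in the proof.

**1. The hypothesis.** Condition (1) needs no symmetry and allows singularities off the diagonal. For example, take $\beta(u,t)=|u+t-1|^{-a}$ with $0<a<1/q$, and set it to $0$ where $u+t=1$. This cost satisfies (1) but is not $\epsilon$-tame for any $\epsilon$.

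The exponent in the Corollary is sharp. If $\beta(u,t)=|u-t|^{-1/p}$ and $n\ge2$, then $S_n\ge\beta(U_2,U_1)\notin L^p$.

**2. The dependence has to be dealt with.** The proof in the arXiv version of [4] states that, given the endpoints of the current search interval and the index of the current pivot, the later keys are i.i.d. uniform on $(0,1)$. This is true for the intervals $J_k$, but not for a search by rank. Take $n=3$ and $m=2$. If the interval in round 2 is $(0,U_1)$, then $U_1$ has rank 3, the second pivot is $U_2$, and $U_3<U_1$ with certainty. The proof above needs no such conditional law, and it confirms the theorem of [4] as stated.

**3. The worst-case rank cannot be used as a shortcut.** Bounding $S_n$ by the largest cost over all targets cannot give the full Corollary. Take $p=1$ and $\beta(u,t)=|u-t|^{-\epsilon}$ with $\frac12<\epsilon<1$. The two closest keys are compared whenever one of them is the target. Their distance $D_n$ satisfies the classical spacing formula

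$$
\mathbb P(D_n>d)=(1-(n-1)d)_+^n\le e^{-n(n-1)d}.
$$

For $d=(Mn)^{-1/\epsilon}$ with $M>0$ fixed, this tends to $0$. So the worst-case cost divided by $n$ tends to infinity in probability, although $S_n/n$ converges in $L^1$.

## References

[1] L. Devroye, Exponential bounds for the running time of a selection algorithm, *J. Comput. System Sci.* 29 (1984), 1–7.

[2] J. A. Fill and J. Matterer, QuickSelect tree process convergence, with an application to distributional convergence for the number of symbol comparisons used by worst-case Find, *Combin. Probab. Comput.* 23 (2014), 805–828.

[3] J. A. Fill and J. Matterer, Convergence of the QuickVal residual, arXiv:2412.12599.

[4] J. A. Fill and T. Nakama, Distributional convergence for the number of symbol comparisons used by QuickSelect, *Adv. in Appl. Probab.* 45 (2013), 425–450. Numbering follows arXiv:1202.2599, revised September 2012.

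[5] R. Grübel and U. Rösler, Asymptotic distribution theory for Hoare's selection algorithm, *Adv. in Appl. Probab.* 28 (1996), 252–269.

[6] C. A. R. Hoare, Algorithm 65: Find, *Comm. ACM* 4 (1961), 321–322.

[7] J. Ischebeck and R. Neininger, On fine fluctuations of the complexity of the QuickSelect algorithm, arXiv:2403.07685.

[8] B. Vallée, J. Clément, J. A. Fill and P. Flajolet, The number of symbol comparisons in QuickSort and QuickSelect, in *Automata, Languages and Programming (ICALP 2009)*, Springer, 2009.
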